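\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist{topsep=1ex,itemsep=0pt}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\capa}{\operatorname{cap}}

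\title{A short proof of the classification of commuting 2-radial SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krusell, Wang and Wu proved that, for $\kappa\in(0,8)$, an interchangeable and locally commuting 2-radial $\SLE_\kappa$ is either two-sided radial $\SLE_\kappa$ with spiral or chordal $\SLE_\kappa$ weighted by a power of the conformal radius. We give a shorter proof, starting from the axioms. When the drifts are measured from those of two-sided radial SLE, commutation leaves only a constant or a solution of one Riccati equation. Both families are then obtained by the same Doob transform of chordal SLE explored from its two ends. The proof needs no It\^o calculus with Schwarzian derivatives, no tail estimate and no hypoellipticity.
\end{abstract}

\section{Introduction}

\subsection{Background on radial Loewner chains}

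Schramm \cite{Sch} observed that conformal invariance and the domain Markov property force the driving function of a random curve to be a Brownian motion. For a curve aimed at an interior point, a constant drift is also allowed, and it makes the curve spiral. This note concerns the corresponding question for two curves in the unit disc $\D$.

\medskip\noindent\textbf{Hulls and capacity.}
A \emph{hull} is a compact set $K\subset\overline\D$ such that $\D\setminus K$ is simply connected and contains $0$. Its \emph{mapping-out function} is the conformal map $g_K:\D\setminus K\to\D$ with $g_K(0)=0$ and $g_K'(0)>0$. Capacity and conformal radius are given by
\[\capa(K)=\log g_K'(0)=-\log\CR(\D\setminus K).\]
For a curve, or a union of curves, these notions refer to the complementary component containing~$0$.

\medskip\noindent\textbf{Loewner equation.}
Parametrize a non-self-crossing curve by capacity, and write its mapping-out functions as $g_t(\ee^{\ii z})=\ee^{\ii\psi_t(z)}$. The \emph{covering maps} $\psi_t$ satisfy
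\begin{equation}\label{eq:loewner}
\partial_t\psi_t(z)=c(\psi_t(z)-\xi_t),\qquad\text{where } c(\theta):=\cot(\theta/2),
\end{equation}
and $\xi$ is the driving function. Radial $\SLE_\kappa$ is the case $\dd\xi_t=\sqrt\kappa\,\dd B_t$. Note that $2c'=-(1+c^2)$, so $c'$ is even and never vanishes.

\subsection{Commuting pairs of curves}

Let two curves start from $\ee^{\ii\theta_1}$ and $\ee^{\ii\theta_2}$. Throughout,
\[\theta:=\theta_2-\theta_1\in(0,2\pi),\qquad \partial_j:=\partial/\partial\theta_j.\]
Following Dub\'edat \cite{Dub}, suppose that the $j$th curve is driven by $\sqrt\kappa B$ plus a drift $b_j$ which depends on the images of the two marked points. Suppose also that the pair is conformally invariant, and Markov with respect to both curves at once. Such a pair is a \emph{locally commuting 2-radial $\SLE_\kappa$}. It is \emph{interchangeable} if the labels of the curves play no role. Section~\ref{sec:axioms} gives the axioms. A \emph{partition function} is a positive function $\cZ$ on $\{\theta_1<\theta_2<\theta_1+2\pi\}$ with $b_j=\kappa\,\partial_j\log\cZ$ for $j=1,2$.

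\subsection{Main result}

The following theorem is due to Krusell, Wang and Wu \cite[Theorem~1.1]{KWW}. Our contribution is the proof.

\begin{thm}\label{thm:main}
Let $\kappa\in(0,8)$. Every interchangeable and locally commuting 2-radial $\SLE_\kappa$ has a partition function. Up to a constant factor, it belongs to one of two families.
\begin{enumerate}
\item For some $\mu\in\R$, it is
\[\cG_\mu(\theta_1,\theta_2)=(\sin(\theta/2))^{2/\kappa}\,\ee^{\mu(\theta_1+\theta_2)/\kappa}.\]
The pair is then two-sided radial $\SLE_\kappa$ with spiraling rate $\mu$ (Definition~\ref{def:spiral}).
\item For some $\alpha<1-\kappa/8$, it is
\[\cZ_\alpha(\theta_1,\theta_2)=(\sin(\theta/2))^{1-6/\kappa}\,\phi_\alpha\big(\sin^2(\theta/4)\big),\]
where $\phi_\alpha$ is the solution on $(0,1)$ of
\begin{equation}\label{eq:euler}
u(1-u)\phi''+\frac{3\kappa-8}{2\kappa}(1-2u)\phi'+\frac{8\alpha}{\kappa}\phi=0,\qquad \phi(1/2)=1,\quad\phi'(1/2)=0.
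\end{equation}
The pair then consists of the two ends of a chordal $\SLE_\kappa$ curve $\gamma$ from $\ee^{\ii\theta_1}$ to $\ee^{\ii\theta_2}$, weighted by $\CR(\D\setminus\gamma)^{-\alpha}$.
\end{enumerate}
Conversely, every function in these two families occurs.
\end{thm}

\subsection{Comments on the proof and earlier work}

The proof in \cite{KWW} derives the radial BPZ equations and solves them. It builds the first family by a two-time It\^o computation involving Schwarzian derivatives. For the second family it uses a sharp tail estimate for the conformal radius, and hypoellipticity. We proceed differently in three places.
\begin{itemize}
\item We do not pass through the BPZ system. After the drifts of two-sided radial SLE are subtracted, the commutation relation gives three short identities, and adding two of them separates the families (Section~\ref{sec:partition}).
\item Our reference law is chordal SLE, in place of two independent radial SLEs. The density of either family is then a function of the two tips times an exponential of the capacity. One application of Girsanov's theorem to each curve constructs both families (Proposition~\ref{prop:doob}).
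\item We go from the differential equation to the moments of the conformal radius, so regularity is never in question. Martingale convergence supplies the boundary values, and Fatou's lemma supplies the integrability (Lemma~\ref{lem:moment}).
\end{itemize}
Apart from basic Loewner theory and stochastic calculus, we quote the facts (a) and (b) on chordal SLE in Section~\ref{sec:chordal}, and the boundary perturbation formula (Lemma~\ref{lem:bp}). The proof in \cite{KWW} relies on these as well. The last one serves here only to match our law with their definition of the first family.

Several ingredients have precedents. The commutation relation is Dub\'edat's \cite{Dub}, and he found the solutions $\cG_0$ and $\cZ_0$. The substitution in Lemma~\ref{lem:ode}, and the divergent integral behind its threshold, appear in \cite[Appendix~B]{KWW}. Weighting chordal SLE by its Green's function is the classical construction of two-sided radial SLE \cite{Law09}, and spirals appear in \cite{IG4}. Zhan \cite{Zhan08,Zhan20} compares laws of pairs of curves through two-parameter martingales. Computing moments of a conformal radius by optional stopping goes back to \cite{SSW}; see \cite{PW} for chordal SLE, where explicit hypergeometric functions are used. Multiplying densities one curve at a time, as in Proposition~\ref{prop:spiral}, is a standard device; see \cite[Section~3]{LY} and \cite[Section~3.3]{KWW}.

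Later work has gone towards more curves. The two families are extended in \cite{HPW} and \cite{FW}. Huang and Wu \cite{HW} determine the dimensions of the solution spaces of the radial BPZ system for any number of points, and realize positive solutions by multiple SLEs when $\kappa\le4$. We do not treat these extensions, nor the resampling and semiclassical results of \cite{KWW}.

\section{Partition functions of commuting pairs}\label{sec:partition}

\subsection{Axioms and notation}\label{sec:axioms}

Call $(U_1,U_2)$ \emph{admissible} if $U_1,U_2$ are disjoint compact neighborhoods of $\ee^{\ii\theta_1},\ee^{\ii\theta_2}$ in $\overline\D$ whose union is a hull. A locally commuting 2-radial $\SLE_\kappa$ assigns, to all starting points and admissible neighborhoods, a law on pairs $(\eta^{(1)},\eta^{(2)})$ of non-self-crossing curves. The curve $\eta^{(j)}$ runs from $\ee^{\ii\theta_j}$ until it exits $U_j$. The laws must be consistent under shrinking of the neighborhoods and satisfy the first three conditions below. The fourth defines interchangeability.
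\begin{itemize}[leftmargin=5.2em]
\item[\textbf{(CI)}] Rotating the starting points and the neighborhoods rotates the law. Other domains are reached by conformal maps fixing $0$.
\item[\textbf{(DMP)}] Stop each curve inside its neighborhood, at one of its own stopping times, and map out the two segments. Given these segments, the images of the remaining parts have the law assigned to the images of the tips and of the neighborhoods.
\item[\textbf{(MARG)}] There are $C^2$ functions $b_1,b_2$ of pairs of distinct points on the circle with the following property. When $\eta^{(j)}$ alone is grown by capacity and mapped out, the arguments of the two marked points form a diffusion with generator $\cL_j$, where
\[\cL_1=\tfrac\kappa2\partial_1^2+b_1\partial_1+c(\theta)\partial_2,\qquad
\cL_2=\tfrac\kappa2\partial_2^2+b_2\partial_2-c(\theta)\partial_1.\]
\item[\textbf{(INT)}] Exchanging the labels $1$ and $2$ preserves the family of laws.
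\end{itemize}
Nothing is lost by using only admissible neighborhoods. Two disjoint segments, neither of which separates the other from $0$, lie in the interiors of an admissible pair taken from a fixed countable family. So these pairs determine the law for as long as radial coordinates make sense. By enlarging the neighborhoods slightly, we may also apply \textbf{(DMP)} at exit times.

\medskip\noindent\textbf{Two time parameters.}
Parametrize each curve by its own capacity, and let $\sigma,\tau$ be the exit times from $U_1,U_2$. For $s\le\sigma$ and $t\le\tau$, map out $\eta^{(1)}_{[0,s]}\cup\eta^{(2)}_{[0,t]}$. Let $C_{s,t}$ be the capacity of this set. Let $X_{s,t},Y_{s,t}$ be the arguments of the images of the two tips, chosen continuously, and put $\Theta=Y-X$. For a function $F(\theta_1,\theta_2)$ we write $F_{s,t}=F(X_{s,t},Y_{s,t})$.

The map can be applied in two steps: first remove $\eta^{(j)}$, then the image of the other curve. Let $p_j(s,t)>0$ be the modulus of the derivative of the second step at the image of the tip of $\eta^{(j)}$. Then
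\begin{equation}\label{eq:clock}
\partial_sC=p_1^2,\qquad\partial_tC=p_2^2,\qquad
\partial_t\log p_1=c'(\Theta)\,p_2^2,\qquad\partial_s\log p_2=c'(\Theta)\,p_1^2.
\end{equation}
The first two identities are the usual transformation rule for capacity \cite[Section~4.6]{Law05}. The other two are the $z$-derivative of \eqref{eq:loewner}, applied to the second step.

By monotonicity of capacity and of harmonic measure, $C$ is bounded and $\Theta$ stays in a compact subset of $(0,2\pi)$, with bounds depending only on $(U_1,U_2)$. By \eqref{eq:loewner} and \eqref{eq:clock}, $X$, $Y$ and $\log p_j$ are bounded too. All local martingales stopped at $\sigma$ or $\tau$ below are therefore bounded.

Together, \textbf{(DMP)} and \textbf{(MARG)} give:
\begin{itemize}[leftmargin=3em]
\item[$(\star)$] Given $\eta^{(2)}$ up to a stopping time $t$, the process $s\mapsto(X_{s,t},Y_{s,t})$ is an $\cL_1$-diffusion run with the clock $s\mapsto C_{s,t}$. The same holds with the roles of the curves exchanged.
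\end{itemize}
In particular \emph{the drifts determine the laws}: sample $\eta^{(1)}$ and then $\eta^{(2)}$, each time solving an SDE with locally Lipschitz coefficients.

\subsection{The commutation relation}

\begin{prop}\label{prop:comm}
The generators of a locally commuting 2-radial $\SLE_\kappa$ satisfy
\begin{equation}\label{eq:comm}
(\cL_2+2c')\,\cL_1=(\cL_1+2c')\,\cL_2.
\end{equation}
\end{prop}

\begin{proof}
Let $F$ be smooth. Apply $(\star)$ and Dynkin's formula in $s$, once at $t=\tau$ and once at $t=0$, and subtract:
\[\E\big[F_{\sigma,\tau}-F_{0,\tau}-F_{\sigma,0}+F_{0,0}\big]
=\E\int_0^\sigma\Big((p_1^2\,\cL_1F)_{s,\tau}-(p_1^2\,\cL_1F)_{s,0}\Big)\dd s.\]
Now fix $s$, condition on $\eta^{(1)}_{[0,s]}$ on the event $\{s<\sigma\}$, and apply $(\star)$ in $t$. The function $\cL_1F$ is $C^2$, and $\partial_t(p_1^2)=2c'(\Theta)p_1^2p_2^2$ by \eqref{eq:clock}. Hence the right-hand side equals
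\[\E\int_0^\sigma\!\!\int_0^\tau p_1^2p_2^2\,\big((\cL_2+2c')\cL_1F\big)_{s,t}\,\dd t\,\dd s.\]
The left-hand side is symmetric in the two curves. So if $G$ is the difference of the two sides of \eqref{eq:comm} applied to $F$, then $\E\int_0^\sigma\int_0^\tau p_1^2p_2^2\,G_{s,t}\,\dd t\,\dd s=0$.

Shrink $U_1,U_2$ to the starting points. The mapping-out functions tend to the identity, uniformly on boundary arcs avoiding these points, so $(X,Y)\to(\theta_1,\theta_2)$ uniformly. If the continuous function $G$ did not vanish at $(\theta_1,\theta_2)$, the integrand would eventually have a strict constant sign, which is impossible.
\end{proof}

\subsection{Solutions of the commutation relation}

\begin{prop}\label{prop:drifts}
The drifts of an interchangeable and locally commuting 2-radial $\SLE_\kappa$ are $b_j=\kappa\,\partial_j\log\cZ$, where $\cZ=\cG_\mu$ with $\mu\in\R$, or $\cZ=\cZ_\alpha$ with $\alpha<1-\kappa/8$.
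\end{prop}

We first prepare the differential equation that will appear. Put
\[\alpha_0=1-\kappa/8,\qquad \cZ_0=(\sin(\theta/2))^{1-6/\kappa},\qquad S=\cG_0/\cZ_0=(\sin(\theta/2))^{8/\kappa-1}.\]
Let $\cL_j^*$ and $\cL_j^0$ be the generators whose drifts come from $\cG_0$ and $\cZ_0$ respectively. On functions of $\theta$ they act as
\[\cL_j^*=\tfrac\kappa2\partial_\theta^2+2c\,\partial_\theta,\qquad
\cL_j^0=\tfrac\kappa2\partial_\theta^2+\tfrac{\kappa-4}2\,c\,\partial_\theta.\]
From $S'=\frac{8-\kappa}{2\kappa}cS$ we get $\cL_j^0S=-\alpha_0S$. The two drifts differ by $\kappa\,\partial_j\log S$, so the product rule gives
\begin{equation}\label{eq:conj}
\cL_j^0(SF)=S\,(\cL_j^*-\alpha_0)F\qquad\text{for every smooth }F(\theta_1,\theta_2).
\end{equation}

\begin{lem}\label{lem:ode}
Let $\lambda\in\R$ and $\alpha=\alpha_0-\lambda$. Let $f$ be the solution on $(0,2\pi)$ of
\begin{equation}\label{eq:f}
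\tfrac\kappa2f''+2cf'=\lambda f,\qquad f(\pi)=1,\quad f'(\pi)=0,
\end{equation}
and put $\Phi=Sf$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\cL_j^0\Phi=-\alpha\Phi$ and $\Phi(\theta)=\Phi(2\pi-\theta)=\phi_\alpha(\sin^2(\theta/4))$. Thus $\cZ_\alpha=\cG_0f$.
\item The function $f$ is positive if and only if $\lambda\ge0$. If $\lambda=0$, then $f\equiv1$.
\item If $\lambda>0$, then $\liminf_{\theta\uparrow2\pi}\Phi(\theta)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity is \eqref{eq:conj}. It becomes \eqref{eq:euler} in the variable $u=\sin^2(\theta/4)$, in which
\[\cL_j^0=\tfrac\kappa8\Big(u(1-u)\partial_u^2+\tfrac{3\kappa-8}{2\kappa}(1-2u)\partial_u\Big).\]
The symmetry about $\pi$ and the case $\lambda=0$ follow from uniqueness for \eqref{eq:f}.

With $w=(\sin(\theta/2))^{8/\kappa}$, equation \eqref{eq:f} integrates to
\[w(\theta)f'(\theta)=\frac{2\lambda}{\kappa}\int_\pi^\theta wf.\]
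If $\lambda<0$ and $f>0$, then $f'\le-\delta/w$ near $2\pi$ for some $\delta>0$. Since $8/\kappa>1$, the function $1/w$ is not integrable there. Hence $f\to-\infty$, a contradiction. If $\lambda>0$, then $f$ increases on $[\pi,2\pi)$ as long as it is positive, so $f\ge1$. Then $f'\ge\delta/w$ near $2\pi$. Integrating gives $f(\theta)\ge\delta'(2\pi-\theta)^{1-8/\kappa}$ near $2\pi$ for some $\delta'>0$, which is (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drifts}]
By \textbf{(CI)} the drifts depend only on $\theta$. Measure them from the drifts of $\cG_0$:
\[b_1=-c+m_1(\theta),\qquad b_2=c+m_2(\theta).\]
On functions of $\theta$ we then have
\[\cL_1=\tfrac\kappa2\partial_\theta^2+(2c-m_1)\partial_\theta,\qquad
\cL_2=\tfrac\kappa2\partial_\theta^2+(2c+m_2)\partial_\theta,\]
so that $(\cL_2-\cL_1)c=(m_1+m_2)c'$. Applying \eqref{eq:comm} to the coordinate functions $\theta_2$ and $\theta_1$ gives
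\begin{equation}\label{eq:m}
\cL_1m_2=(m_1-m_2)\,c',\qquad\cL_2m_1=(m_2-m_1)\,c'.
\end{equation}
The coefficient of $\partial_1\partial_2$ in $\cL_1\cL_2-\cL_2\cL_1$ is $\kappa(\partial_1b_2-\partial_2b_1)=-\kappa(m_1+m_2)'$, and it vanishes by \eqref{eq:comm}. So $m_1+m_2$ is a constant $2\mu$. Adding the two equations in \eqref{eq:m} now leaves
\[2\mu\,m_1'=0.\]

\noindent\textbf{Case 1:} $\mu\ne0$. Then $m_1$ and $m_2$ are constant, and \eqref{eq:m} forces $m_1=m_2=\mu$. These are the drifts of $\cG_\mu$.

\smallskip\noindent\textbf{Case 2:} $\mu=0$. Put $m=m_2=-m_1$. The first equation in \eqref{eq:m} reads
\[\big(\tfrac\kappa2m'+2cm+\tfrac12m^2\big)'=0.\]
Call the constant in parentheses $\kappa\lambda$. Condition \textbf{(INT)} gives $m_1(\theta)=m_2(2\pi-\theta)$, so $m(\pi)=0$. Hence the positive function $f(\theta)=\exp\big(\frac1\kappa\int_\pi^\theta m\big)$ solves \eqref{eq:f}, and the drifts are those of $\cG_0f$. By Lemma~\ref{lem:ode}, either $\lambda=0$ and $\cG_0f=\cG_0$, or $\lambda>0$ and $\cG_0f=\cZ_\alpha$ with $\alpha=\alpha_0-\lambda<\alpha_0$.
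\end{proof}

\section{Identification of the laws}

\subsection{Chordal SLE explored from both ends}\label{sec:chordal}

Let $\gamma$ be chordal $\SLE_\kappa$ in $\D$ from $\ee^{\ii\theta_1}$ to $\ee^{\ii\theta_2}$, with $\kappa\in(0,8)$. We use two standard facts.
\begin{enumerate}[label=(\alph*)]
\item Parametrize $\gamma$ by radial capacity until the time $T$ at which it disconnects $\ee^{\ii\theta_2}$ from $0$, or ends. On $[0,T)$ the marked points follow the $\cL_1^0$-diffusion \cite{SW}. Their difference tends to $0$ or $2\pi$ at time $T$, and $\CR(\D\setminus\gamma)=\ee^{-T}$. Almost surely $\gamma$ avoids $0$ \cite{RS}, so $T<\infty$.
\item The time-reversal of $\gamma$ is chordal $\SLE_\kappa$ from $\ee^{\ii\theta_2}$ to $\ee^{\ii\theta_1}$ \cite{Zhan08,IG3}.
\end{enumerate}
Let $\PP^0$ be the law of $(\eta^{(1)},\eta^{(2)})$, where $\eta^{(1)}=\gamma$ and $\eta^{(2)}$ is its reversal. For stopping times $\sigma'\le\sigma$ and $\tau'\le\tau$ of the respective curves, let $\cF_{\sigma',\tau'}$ be generated by the two stopped segments. Apply the Markov property of $\gamma$ at $\sigma'$, reverse the remainder, and apply it again at $\tau'$. This shows that
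\begin{equation}\label{eq:middle}
\text{given $\cF_{\sigma',\tau'}$, the middle part of $\gamma$ is chordal $\SLE_\kappa$ in the remaining domain.}
\end{equation}
Hence $\PP^0$ satisfies the axioms, with generators $\cL_j^0$.

\begin{prop}\label{prop:doob}
Let $\cZ=\cG_\mu$ and $a=\alpha_0-\mu^2/(2\kappa)$, or let $\cZ=\cZ_\alpha$ and $a=\alpha<\alpha_0$. Put
\[H=\cZ/\cZ_0,\qquad M_{s,t}=\ee^{aC_{s,t}}\,H_{s,t}/H_{0,0}.\]
There is exactly one locally commuting 2-radial $\SLE_\kappa$ with partition function $\cZ$. It is interchangeable, and on $\cF_{\sigma,\tau}$ it has density $M_{\sigma,\tau}$ with respect to $\PP^0$.
\end{prop}

\begin{proof}
Uniqueness was noted after $(\star)$. For existence, observe that $H>0$ and
\[\cL_j^0H=-aH,\qquad j=1,2.\]
For $\cZ_\alpha$ this is Lemma~\ref{lem:ode}. For $\cG_\mu$ it follows from \eqref{eq:conj}, because $\cL_j^*=\frac\kappa2\partial_j^2+c\,(\partial_2-\partial_1)$ multiplies $\ee^{\mu(\theta_1+\theta_2)/\kappa}$ by $\mu^2/(2\kappa)$.

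By $(\star)$ for $\PP^0$, the process $M$ is therefore a bounded martingale in either time variable, given the other curve up to a stopping time. Optional stopping, first in $t$ and then in $s$, gives
\[\E^0[M_{\sigma,\tau}\mid\cF_{\sigma',\tau'}]=M_{\sigma',\tau'}.\]
So the measures $M_{\sigma,\tau}\cdot\PP^0$ form a consistent family of probability laws. We check the axioms.

A rotation multiplies $H$ by a constant, which gives \textbf{(CI)}. Capacities add under composition, so $M_{\sigma,\tau}/M_{\sigma',\tau'}$ is the density $M$ of the mapped-out pair. Thus \textbf{(DMP)} is inherited from $\PP^0$. The marginal densities are $M_{\sigma,0}$ and $M_{0,\tau}$. By Girsanov's theorem they add $\kappa\,\partial_j\log H$ to the drift $\kappa\,\partial_j\log\cZ_0$, which gives \textbf{(MARG)} with $b_j=\kappa\,\partial_j\log\cZ$. Finally, in both families $m_1(\theta)=m_2(2\pi-\theta)$. So exchanging the labels preserves the drifts, and \textbf{(INT)} follows from uniqueness.
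\end{proof}

\begin{remark}
For $\cG_0$, the density $\ee^{\alpha_0C}S(\Theta)/S(\theta)$ is the normalized Green's function at $0$ of the middle part of $\gamma$. The spiral adds the Cameron--Martin factor $\exp\big(\frac\mu\kappa(X+Y-\theta_1-\theta_2)-\frac{\mu^2}{2\kappa}C\big)$.
\end{remark}

\subsection{The first family: spirals}

It remains to recognize the laws of Proposition~\ref{prop:doob}. Set
\[h=\frac{6-\kappa}{2\kappa},\qquad\tilde h=\frac{(6-\kappa)(\kappa-2)}{8\kappa},\qquad
\mathfrak c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad\aleph=\frac{\mu^2-3}{2\kappa}.\]
Let $\mathfrak m(K,K')$ be the Brownian loop measure of the loops in $\D$ that meet both $K$ and $K'$. It is finite for disjoint compact sets. In our notation, the definition in \cite[Section~3.2]{KWW} reads as follows.

\begin{df}\label{def:spiral}
\emph{Two-sided radial $\SLE_\kappa$ with spiraling rate $\mu$} is the law whose density on $\cF_{\sigma,\tau}$, with respect to two independent radial $\SLE_\kappa$ curves, is
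\begin{equation}\label{eq:def}
(p_1p_2)^h\exp\Big(\tilde h\,(C-\sigma-\tau)-\aleph\,C+\frac{\mathfrak c}2\,\mathfrak m\Big)\frac{\cG_\mu(X,Y)}{\cG_\mu(\theta_1,\theta_2)}.
\end{equation}
Here $p_j,C,X,Y$ are evaluated at $(\sigma,\tau)$, and $\mathfrak m=\mathfrak m\big(\eta^{(1)}_{[0,\sigma]},\eta^{(2)}_{[0,\tau]}\big)$.
\end{df}

We do not assume that \eqref{eq:def} has mean one; this will follow from the proof below. We use the boundary perturbation formula for a single curve, in its local form, which holds for all $\kappa$.

\begin{lem}[{\cite[Proposition~5]{JL}, \cite[Section~2.2]{HL}}]\label{lem:bp}
Let $\eta$ be radial $\SLE_\kappa$, with mapping-out functions $g_t$ and driving function $\xi_t$. Let $K$ be a hull not containing $\eta_0$. As long as the hull of $\eta_{[0,t]}$ is disjoint from $K$,
\[Q_t=\big|g_{g_t(K)}'(\ee^{\ii\xi_t})\big|^h\exp\Big(\tilde h\capa(g_t(K))+\frac{\mathfrak c}2\,\mathfrak m(\eta_{[0,t]},K)\Big)\]
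is a local martingale. Tilting by $Q_t/Q_0$ gives radial $\SLE_\kappa$ in $\D\setminus K$.
\end{lem}

\begin{prop}\label{prop:spiral}
The locally commuting 2-radial $\SLE_\kappa$ with partition function $\cG_\mu$ is two-sided radial $\SLE_\kappa$ with spiraling rate $\mu$.
\end{prop}

\begin{proof}
Write $\cG=\cG_\mu$. Since $\kappa\,\partial_1\log\cG=\mu-c$ and $\kappa\,\partial_2\log\cG=\mu+c$,
\[\frac\kappa2\frac{\partial_1^2\cG}{\cG}+c\,\frac{\partial_2\cG}{\cG}+hc'=\frac{\mu^2+3c^2+6c'}{2\kappa}=\aleph.\]
By It\^o's formula and \eqref{eq:clock}, $\ee^{-\aleph s}p_2(s,0)^h\cG_{s,0}$ is therefore a martingale for radial $\SLE_\kappa$ up to time $\sigma$. Tilting by it produces the drift $b_1$. The same holds for the second curve and $b_2$.

Start from two independent radial $\SLE_\kappa$ curves and change the measure three times. First give $\eta^{(1)}$ the drift $b_1$. Next, given $\eta^{(1)}_{[0,\sigma]}$, turn $\eta^{(2)}$ into radial $\SLE_\kappa$ in the complement of that segment, by Lemma~\ref{lem:bp}. Finally give $\eta^{(2)}$ the drift $b_2$ in that domain. By $(\star)$ the result is our law. The three densities are
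\[\ee^{-\aleph\sigma}p_2(\sigma,0)^h\,\frac{\cG_{\sigma,0}}{\cG_{0,0}},\qquad
\frac{p_2(\sigma,\tau)^h}{p_2(\sigma,0)^h}\,\ee^{\tilde h(C-\sigma-\tau)+\mathfrak c\,\mathfrak m/2},\qquad
\ee^{-\aleph(C-\sigma)}p_1(\sigma,\tau)^h\,\frac{\cG_{\sigma,\tau}}{\cG_{\sigma,0}},\]
and their product is \eqref{eq:def}.
\end{proof}

\subsection{The second family: powers of the conformal radius}

Fix $\alpha<\alpha_0$, and let $\Phi=\cZ_\alpha/\cZ_0$ be as in Lemma~\ref{lem:ode}.

\begin{lem}\label{lem:moment}
There is a constant $\ell\in(0,\infty)$ such that $\E^0[\CR(\D\setminus\gamma)^{-\alpha}]=\Phi(\theta)/\ell$ for all $\theta\in(0,2\pi)$.
\end{lem}

\begin{proof}
Let $\Theta_s$, $s<T$, be the difference of the marked points as in (a). By Lemma~\ref{lem:ode}, $N_s=\ee^{\alpha s}\Phi(\Theta_s)$ is a positive local martingale on $[0,T)$. It therefore has a finite limit as $s\uparrow T$, almost surely.

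Now $T$ is finite, and the continuous path $\Theta_s$ tends to an endpoint of $(0,2\pi)$, visiting all points near it. Hence $\Phi$ has a finite limit $\ell$ at that endpoint. By symmetry it has the same limit at the other one, so $\Phi$ is bounded. Lemma~\ref{lem:ode}(iii) gives $\ell>0$.

Thus $N_s\to\ell\,\ee^{\alpha T}$, and Fatou's lemma gives $\ell\,\E^0[\ee^{\alpha T}]\le\Phi(\theta)$. So $N$ is dominated by the integrable variable $(\sup\Phi)\max(1,\ee^{\alpha T})$. By dominated convergence, $\Phi(\theta)=\ell\,\E^0[\ee^{\alpha T}]$. This is the claim, since $\CR(\D\setminus\gamma)=\ee^{-T}$.
\end{proof}

\begin{prop}\label{prop:cr}
The locally commuting 2-radial $\SLE_\kappa$ with partition function $\cZ_\alpha$ is $\PP^0$ weighted by $\CR(\D\setminus\gamma)^{-\alpha}$.
\end{prop}

\begin{proof}
Let $\tilde\gamma$ be the image of the middle part of $\gamma$ after both ends are mapped out at $(\sigma,\tau)$. Then $\CR(\D\setminus\gamma)=\ee^{-C_{\sigma,\tau}}\CR(\D\setminus\tilde\gamma)$. By \eqref{eq:middle} and Lemma~\ref{lem:moment},
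\[\frac{\E^0[\CR(\D\setminus\gamma)^{-\alpha}\mid\cF_{\sigma,\tau}]}{\E^0[\CR(\D\setminus\gamma)^{-\alpha}]}
=\ee^{\alpha C_{\sigma,\tau}}\frac{\Phi(\Theta_{\sigma,\tau})}{\Phi(\theta)}=M_{\sigma,\tau}.\]
This is the density in Proposition~\ref{prop:doob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:drifts} provides a partition function in one of the two families, and the drifts determine it up to a constant factor. By Proposition~\ref{prop:doob}, each member of these families belongs to exactly one locally commuting 2-radial $\SLE_\kappa$, which is interchangeable. Propositions~\ref{prop:spiral} and~\ref{prop:cr} identify its law.
\end{proof}

\end{document}
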